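# A short proof that dualizable modules form a presentable ∞-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramzi proved that the dualizable modules over a presentably symmetric monoidal ∞-category, with internal left adjoints as morphisms, form a presentable ∞-category. We give a short proof that includes his bound on the accessibility rank and his comonadicity theorem. It applies one lemma on coreflective subcategories twice: first to a single dualizable module, then to the category of all of them. It uses no enriched ∞-categories, compact morphisms or lax natural transformations.

## 1. Introduction

"Category" means ∞-category, and "κ-presentable" means presentable and κ-compactly generated.

Fix $\mathcal V\in \mathrm{CAlg}(\mathrm{Pr}^L)$ and put $\mathrm{Mod}=\mathrm{Mod}_{\mathcal V}(\mathrm{Pr}^L)$. A morphism $f$ of $\mathrm{Mod}$ is an *internal left adjoint* if its right adjoint functor $f^R$ preserves colimits and the projection maps $v\otimes f^R(x)\to f^R(v\otimes x)$ are equivalences. Let $\mathrm{Dbl}\subset \mathrm{Mod}$ be the subcategory of dualizable modules and internal left adjoints.

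Let κ be any uncountable regular cardinal with $\mathcal V\in\mathrm{CAlg}(\mathrm{Pr}^L_\kappa)$. Such cardinals always exist. Put $\mathrm{Mod}_\kappa=\mathrm{Mod}_{\mathcal V}(\mathrm{Pr}^L_\kappa)$.

**Theorem** (Ramzi [R, Theorems A and B]).

1. *$\mathrm{Dbl}$ is contained in $\mathrm{Mod}_\kappa$.*
2. *$\mathrm{Dbl}$ is κ-presentable. An object is κ-compact in $\mathrm{Dbl}$ if and only if it is κ-compact in $\mathrm{Mod}_\kappa$.*
3. *The inclusion $\mathrm{Dbl}\subset\mathrm{Mod}_\kappa$ is comonadic, and the comonad is κ-accessible.*

### Previous proofs

Ramzi proves (1) with the theory of κ-compact morphisms. He constructs the comonad from enriched presheaf categories, makes the unit of the adjunction coherent using colax transformations, and proves (3) by a Beck–Chevalley argument. He obtains the rank in (2) from further results on coalgebras and on pullbacks in $\mathrm{Pr}^L_\kappa$. Three separate approximation arguments are involved [R, Propositions 2.27, 2.31 and 3.10].

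Efimov [E, §3] gave a different proof of presentability for $\mathcal V=\mathrm{Sp}$.

Abellán and Blom [AB, Remark 10.8] simplified the proof of (3) using their theory of lax-idempotent monads on (∞,2)-categories. They take (1) and Ramzi's enriched characterization of dualizability as input. Ramzi's proof with this improvement is the simplest earlier proof I know for general $\mathcal V$.

### What is new

The contribution is the proof, which is simpler in three ways.

* **One approximation argument suffices.** Lemma 1 treats coreflective subcategories that need not be full. Its full case gives (1) and its non-full case gives (2). It replaces all three arguments above, along with the theory of compact morphisms.
* **The right adjoint is an ordinary colimit.** It is defined as a left Kan extension, so functoriality and accessibility are automatic. Its properties follow from one computation of mapping spaces. The unit never has to be made coherent by hand.
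* **Comonadicity is a consequence of closure under retracts.** It takes one paragraph, and the proofs of (1) and (2) do not use it.

Several ideas are borrowed. Countable chain arguments of this kind go back to Ulmer; see [P]. Recognizing objects and morphisms of $\mathrm{Dbl}$ through sections of the counit comes from Ramzi's proof of [R, Theorem 3.1]. Splitting a localization onto a dualizable category is Lurie's idea [SAG, D.7.3.1]. Using atomic generators in place of enriched categories is in the spirit of [RZ]. The elementary Lemmas 2–5 are known in substance [R, §§1.2–1.3] and are proved here in full.

No result of [R], [E] or [AB] is used. The inputs are basic facts on presentable categories, the facts listed in §3, and, for (3) only, the Barr–Beck–Lurie theorem.

## 2. The coreflection lemma

A *subcategory* $\mathcal D\subset\mathcal C$ need not be full: its mapping spaces are unions of components of those of $\mathcal C$. We call it *closed under retracts* if every retract in $\mathrm{Fun}(\Delta^1,\mathcal C)$ of a morphism of $\mathcal D$ is a morphism of $\mathcal D$. In particular, the source and target of such a retract lie in $\mathcal D$, and the inclusion is conservative. Moreover:

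$$\text{if $e$ has a left inverse in $\mathcal C$ and $eh$ lies in $\mathcal D$, then $h$ lies in $\mathcal D$.}\tag{2.1}$$

Indeed, $h$ is then a retract of $eh$.

**Lemma 1.** *Let κ be an uncountable regular cardinal and $\mathcal C$ a κ-presentable category. Let $\mathcal D\subset\mathcal C$ be a cocomplete subcategory closed under retracts. Suppose the inclusion has a right adjoint $T$ that preserves κ-filtered colimits. Then $\mathcal D$ is κ-presentable, its κ-compact objects are those that are κ-compact in $\mathcal C$, and the inclusion is comonadic.*

*Proof.* Write η and ε for the unit and counit. Each $\eta_x$ has the left inverse $\varepsilon_x$ in $\mathcal C$. The inclusion preserves colimits, being a left adjoint.

**Step 1: an object $d\in\mathcal D$ that is κ-compact in $\mathcal C$ is κ-compact in $\mathcal D$.**

Let $x=\operatorname{colim}x_j$ be a κ-filtered colimit in $\mathcal D$. Both $\operatorname{colim}\mathrm{Map}_{\mathcal D}(d,x_j)$ and $\mathrm{Map}_{\mathcal D}(d,x)$ are unions of components of $\mathrm{Map}_{\mathcal C}(d,x)$. So it suffices to factor each $f:d\to x$ in $\mathcal D$ through a morphism $d\to x_k$ of $\mathcal D$.

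Factor $f$ through some $f_j:d\to x_j$ in $\mathcal C$, and let $f_k$ denote its composite with a transition map $x_j\to x_k$. By naturality of η, the pairs
$$\eta_{x_k}f_k,\ \ T(f_k)\eta_d\ :\ d\to Tx_k$$
are compatible as $k$ varies. The two maps become homotopic in $Tx=\operatorname{colim}Tx_k$, because $f$ lies in $\mathcal D$. Hence they are homotopic for some $k$. The second lies in $\mathcal D$, so $f_k$ lies in $\mathcal D$ by (2.1).

**Step 2: approximation.**

Fix $x\in\mathcal D$. Let $I\subset\mathcal C_{/x}$ and $J\subset\mathcal D_{/x}$ be the full subcategories of arrows whose source is κ-compact in $\mathcal C$. Both are essentially small and have κ-small colimits, so both are κ-filtered.

*Claim. For $d\in J$ and $d\to c$ in $I$, there is a map $c\to d'$ in $I$ such that the composite $d\to d'$ is a morphism of $J$.*

For $b\in\mathcal C_{/x}$, let $T_xb=Tb\times_{Tx}x$ be the pullback in $\mathcal C$ along $\eta_x$. Since $\varepsilon_x\eta_x\simeq\mathrm{id}$, the counit induces a natural map $T_xb\to b$ over $x$. For $a\to b$ in $\mathcal C_{/x}$, let
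$$L(a,b)=\mathrm{Map}_{/b}(a,T_xb)$$
be its space of lifts. Thus, for $g:b\to x$, a point of $L(b,b)$ is a section of $\varepsilon:Tg\to g$ in $\mathrm{Fun}(\Delta^1,\mathcal C)$ that restricts to $\eta_x$ on targets. In particular, η gives a point of $L(d,d)$.

The functor $T_x$ preserves κ-filtered colimits, since these commute with pullbacks in $\mathcal C$. It also preserves the terminal object $x$. Hence, for $a\to b$ in $I$,
$$\operatorname*{colim}_{b'\in I_{b/}}L(a,b')\simeq L(a,x)\simeq * .$$
So lifts exist after enlarging $b$, and any two lifts agree after enlarging it further.

Put $c_0=d$ and $c_1=c$, and let $\sigma_0\in L(c_0,c_1)$ be the lift induced by η. Given $\sigma_n\in L(c_n,c_{n+1})$, choose $c_{n+1}\to c_{n+2}$ in $I$ with a lift $\sigma_{n+1}$. Enlarge $c_{n+2}$ until $\sigma_n$ and $\sigma_{n+1}$ agree in $\pi_0L(c_n,c_{n+2})$.

Let $d'=\operatorname{colim}c_n$. It lies in $I$ because κ is uncountable. The $\sigma_n$ define an element of $\lim_n\pi_0L(c_n,d')$. For a tower of spaces the map $\pi_0\lim\to\lim\pi_0$ is onto, so this element comes from a point
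$$\sigma\in\lim_n L(c_n,d')=L(d',d').$$

The point σ exhibits $g:d'\to x$ as a retract of $Tg$, so $d'\in J$. Let $h:d\to d'$ be the composite, and let $s:d'\to Td'$ be the section of $\varepsilon_{d'}$ underlying σ. By the choice of $\sigma_0$ we have $sh\simeq T(h)\eta_d$, which lies in $\mathcal D$. By (2.1), so does $h$. This proves the claim.

**Step 3: generation.**

Let $x'=\operatorname{colim}_{d\in J}d$ and let $k\in I$. A map $S^n\to\mathrm{Map}_{\mathcal C_{/x}}(k,x')$, with $n\ge -1$, is a map $S^n\otimes k\to x'$ over $x$. It factors through some $d\in J$. Applying the claim to $c=d\sqcup_{S^n\otimes k}k$ shows that it extends over the disc. Thus $\mathrm{Map}_{\mathcal C_{/x}}(k,x')$ is contractible for every $k\in I$.

It follows that $\mathrm{Map}_{\mathcal C}(k,x')\to\mathrm{Map}_{\mathcal C}(k,x)$ is an equivalence for all $k\in\mathcal C^\kappa$, so $x'\simeq x$. With Step 1, this shows that $\mathcal D$ is κ-presentable. If $x$ is κ-compact in $\mathcal D$, it is a retract of some $d\in J$, and hence κ-compact in $\mathcal C$.

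**Step 4: comonadicity.**

The inclusion is conservative. By the dual of [HA, 4.7.3.5], it remains to show that a cosimplicial object $X^\bullet$ of $\mathcal D$ that splits in $\mathcal C$ has a limit preserved by the inclusion.

The splitting gives a limit cone in $\mathcal C$, with first map $e:X^{-1}\to X^0$, and maps $r,t$ satisfying
$$d^0e=d^1e,\qquad re=\mathrm{id},\qquad td^0=\mathrm{id},\qquad td^1=er .$$
These identities hold in the indexing 1-category and exhibit $e$ as a retract of $d^1$. So the cone lies in $\mathcal D$. By (2.1), a map $h$ into $X^{-1}$ lies in $\mathcal D$ exactly when $eh$ does. Hence the cone is also a limit in $\mathcal D$. ∎

## 3. Elementary facts about modules

We use the following foundations.

**(F1)** The category $\mathrm{Mod}$ is closed symmetric monoidal, and its colimits are computed in $\mathrm{Pr}^L$. Its internal hom $[M,N]$ is the category of $\mathcal V$-linear colimit-preserving functors. We identify $[\mathcal V,N]$ with $N$. Tensor products and composition also act on linear natural transformations. A morphism is an internal left adjoint exactly when it is a left adjoint in the homotopy 2-category of $\mathrm{Mod}$. See [HA, §§4.2.3, 4.5.2, 4.8.1 and 7.3.2].

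**(F2)** A colimit in $\mathrm{Pr}^L$ is the limit of the diagram of right adjoints, and the projections are right adjoint to the structure maps [HTT, 5.5.3.4 and 5.5.3.18].

**(F3)** Let $u_\bullet$ be a natural transformation between diagrams of categories. Suppose the $u_j$ have left adjoints that commute with the transition functors via the Beck–Chevalley maps. Then $\lim u_\bullet$ has a left adjoint that commutes with the projections in the same sense [HA, 4.7.4.18].

**(F4)** The category $\mathrm{Mod}_\kappa$ is the subcategory of $\mathrm{Mod}$ consisting of the κ-presentable $M$ with $\mathcal V^\kappa\otimes M^\kappa\subset M^\kappa$, and the maps preserving κ-compact objects. It is presentable, and its inclusion preserves colimits [HA, 5.3.2.9, 5.3.2.11 and §4.2.3]. The conservative functor $M\mapsto M^\kappa$ to small categories preserves κ-filtered colimits [K, Tag 0636].

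Since $\mathrm{Map}_{\mathrm{Mod}_\kappa}(\mathcal V\otimes\mathcal P(\Delta^n),M)\simeq\mathrm{Map}(\Delta^n,M^\kappa)$, the modules $\mathcal V$ and $\mathcal V\otimes\mathcal P(\Delta^1)$ are κ-compact generators of $\mathrm{Mod}_\kappa$. So $\mathrm{Mod}_\kappa$ is κ-presentable. Internal left adjoints preserve κ-compact objects, because their right adjoints preserve colimits.

As in any closed symmetric monoidal category, $M$ is dualizable exactly when
$$\Phi_M:[M,\mathcal V]\otimes_{\mathcal V}X\to[M,X]$$
is an equivalence for every $X$.

**Lemma 2.**

*(a) Let $f:M\to N$ and $g:N\to M$ be module maps, with $\eta:\mathrm{id}\to gf$ and $\varepsilon:fg\to\mathrm{id}$ satisfying $(\varepsilon f)(f\eta)=\mathrm{id}_f$. Then $f$ is an internal left adjoint.*

*(b) The subcategory $\mathrm{Dbl}\subset\mathrm{Mod}$ is closed under retracts.*

*Proof.* We compute in the homotopy 2-category.

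(a) The functor $f_*:[N,M]\to[N,N]$ preserves colimits, so it has a right adjoint. Thus there is a terminal pair $(g',\ \varepsilon':fg'\to\mathrm{id})$. Pushing η forward along the induced map $g\to g'$ preserves the given identity, so we may assume that $(g,\varepsilon)$ is terminal. For $\varphi=(g\varepsilon)(\eta g)$, the interchange law gives
$$\varepsilon\circ f\varphi=\varepsilon\circ(\varepsilon fg)\circ(f\eta g)=\varepsilon .$$
By terminality $\varphi=\mathrm{id}_g$, which is the other triangle identity.

(b) Retracts of dualizable modules are dualizable, since $\Phi_M$ is natural in $M$. Let $(i,j):f\to f'$ and $(r,q):f'\to f$ be squares composing to the identity, with $f'$ an internal left adjoint. Put $g=rf'^Rj$ and define
$$\eta:\mathrm{id}\simeq ri\to rf'^Rf'i\simeq gf,\qquad \varepsilon:fg\simeq qf'f'^Rj\to qj\simeq\mathrm{id}.$$
By interchange and the triangle identity for $f'$, the composite $(\varepsilon f)(f\eta)$ equals $f\simeq fri\simeq qf'i\simeq qjf\simeq f$. This is the identity because the squares compose to the identity. Apply (a). ∎

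A *cover* of $M$ is a small family of internal left adjoints $f_j:M_j\to M$ whose images generate $M$ under colimits. Equivalently, the $f_j^R$ are jointly conservative.

**Lemma 3.** *Let $(f_j:M_j\to M)$ be a cover.*

*(a) A map $g:M\to X$ is an internal left adjoint if and only if every $gf_j$ is.*

*(b) The functors $hf_j^R$, with $h\in[M_j,X]$, generate $[M,X]$ under colimits.*

*(c) If every $M_j$ is dualizable, then so is $M$.*

*Proof.* (a) The functors $f_j^R$ are linear, preserve colimits and are jointly conservative. They carry the colimit comparison maps and projection maps of $g^R$ to those of $(gf_j)^R$.

(b) The restrictions $r_j=-\circ f_j$ are jointly conservative, with left adjoints $\ell_j=-\circ f_j^R$.

(c) Tensoring the adjunctions $\ell_j\dashv r_j$ for $[-,\mathcal V]$ with $X$ gives adjunctions for $[-,\mathcal V]\otimes_{\mathcal V}X$. The maps Φ are given by composition, so they commute with $\ell_j$, $r_j$ and the units. By (b), the images of the $\ell_j$ generate both the source and the target of $\Phi_M$. Since $\Phi_{M_j}$ is an equivalence, $\Phi_M$ induces equivalences
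$$\mathrm{Map}(\ell_jw,z)\simeq\mathrm{Map}(w,r_jz)\simeq\mathrm{Map}(\Phi_{M_j} w,r_j\Phi_M z)\simeq\mathrm{Map}(\Phi_M\ell_jw,\Phi_M z).$$
So the colimit-preserving functor $\Phi_M$ is fully faithful. Its image contains generators of the target, so it is an equivalence. ∎

**Lemma 4.** *The category $\mathrm{Dbl}$ has small colimits, computed in $\mathrm{Mod}$. The structure maps of a colimit form a cover.*

*Proof.* Let $M$ be the colimit in $\mathrm{Mod}$ of a diagram $M_\bullet$ in $\mathrm{Dbl}$, with structure maps $f_j$. By (F2), the $f_j^R$ are the projections from a limit along colimit-preserving functors. So they preserve colimits and are jointly conservative.

For $v\in\mathcal V$, pass to right adjoints in the natural transformation $v\otimes-:M_\bullet\to M_\bullet$, and apply (F3). Its hypothesis is the projection formula for the transition maps, and its conclusion is the projection formula for the $f_j$. Thus the $f_j$ form a cover. By Lemma 3(c) and (a), $M$ is a colimit in $\mathrm{Dbl}$. ∎

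Call a functor a *localization* if it has a fully faithful right adjoint.

**Lemma 5.** *If a module map $p:N\to M$ is a localization and $D$ is dualizable, then $p_*:[D,N]\to[D,M]$ is a localization.*

*Proof.* For $Y\in\mathrm{Pr}^L$, the category $Y\otimes N$ consists of the limit-preserving functors $Y^{\mathrm{op}}\to N$ [HA, 4.8.1.17]. The right adjoint of $Y\otimes p$ is composition with $p^R$, so it is fully faithful.

Now $p_*\simeq D^\vee\otimes_{\mathcal V}p$ is the colimit of the maps $D^\vee\otimes\mathcal V^{\otimes n}\otimes p$. By (F2), its right adjoint is a limit of fully faithful functors, and hence fully faithful. ∎

## 4. The right adjoint

A module is *atomically generated* if it has a cover by copies of $\mathcal V$. By Lemmas 3 and 4, these modules form a full subcategory $\mathrm{At}\subset\mathrm{Dbl}$ closed under colimits.

If the maps $x_j:\mathcal V\to N$ cover $N$, then the objects $v\otimes x_j$ with $v\in\mathcal V^\kappa$ are κ-compact generators of $N$. They are closed under tensoring with $\mathcal V^\kappa$. Hence
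$$\mathrm{At}\subset\mathrm{Mod}_\kappa .\tag{4.1}$$
This inclusion preserves colimits, since both sides compute them in $\mathrm{Mod}$.

Let $\mathcal G\subset\mathrm{At}$ be the full subcategory of objects that are κ-compact in $\mathrm{Mod}_\kappa$. It is essentially small, contains $\mathcal V$, and is closed under κ-small colimits. For $M\in\mathrm{Mod}_\kappa$ define
$$TM=\operatorname*{colim}_{(G\to M)}G\ \in\mathrm{At}.$$
The index category is $\mathcal G\times_{\mathrm{Mod}_\kappa}(\mathrm{Mod}_\kappa)_{/M}$. It has κ-small colimits, so it is κ-filtered.

Equivalently, $T$ is the restricted Yoneda functor $\mathrm{Mod}_\kappa\to\mathcal P(\mathcal G)$ followed by the colimit-preserving extension $\mathcal P(\mathcal G)\to\mathrm{At}$. So $T$ is a functor and preserves κ-filtered colimits. It comes with a natural map $p:TM\to M$ in $\mathrm{Mod}_\kappa$.

### A test object

For $v\in\mathcal V^\kappa$, let $W_v$ be the pushout in $\mathrm{Mod}_\kappa$ of
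$$\mathcal V\xleftarrow{\ v\otimes-\ }\mathcal V\xrightarrow{\ \text{source}\ }\mathcal V\otimes\mathcal P(\Delta^1).$$
It is κ-compact, and $[W_v,X]$ is the category of triples $(a,\ b,\ v\otimes a\to b)$ in $X$. Let $(a_0,b_0,\alpha)$ be the triple corresponding to $\mathrm{id}_{W_v}$.

*The maps $a_0,b_0:\mathcal V\to W_v$ form a cover, so $W_v\in\mathcal G$.* Their images generate by construction. Let $g_a,g_b:W_v\to\mathcal V$ be given by the triples $(\mathbf 1,v,\mathrm{id})$ and $(\emptyset,\mathbf 1,!)$, where $\emptyset$ is the initial object. Then $g_aa_0\simeq\mathrm{id}\simeq g_bb_0$, and there are evident maps of triples
$$a_0g_a=(a_0,\ v\otimes a_0,\ \mathrm{id})\longrightarrow(a_0,b_0,\alpha)\longleftarrow(\emptyset,\ b_0,\ !)=b_0g_b .$$
The left map is the identity on the first entry, and the right map is the identity on the second. So Lemma 2(a) applies to both $a_0$ and $b_0$.

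**Proposition 6.** *Let $M\in\mathrm{Mod}_\kappa$.*

*(a) If $M$ is dualizable, then $p:TM\to M$ has a left adjoint $s_M$ in $\mathrm{Mod}$ with invertible unit.*

*(b) For every dualizable $D\in\mathrm{Mod}_\kappa$, composition with $p$ is an equivalence*
$$\mathrm{Map}_{\mathrm{Dbl}}(D,TM)\simeq\mathrm{Map}_{\mathrm{Mod}_\kappa}(D,M).$$

*Proof.* Call a module map $h:X\to TM$ *local* if $\mathrm{Map}(g,h)\to\mathrm{Map}(pg,ph)$ is an equivalence for all $g\in[X,TM]$. Write $\mathrm{Map}_\kappa$ for mapping spaces in $\mathrm{Mod}_\kappa$.

**Step 1: $TM$ has a cover by local maps.**

For $H\in\mathcal G$, writing the presheaf $\mathrm{Map}_\kappa(-,M)$ on $\mathcal G$ as a colimit of representables gives a map
$$y:\ \mathrm{Map}_\kappa(H,M)\simeq\operatorname*{colim}_{G\to M}\mathrm{Map}_{\mathcal G}(H,G)\longrightarrow\operatorname*{colim}_{G\to M}\mathrm{Map}_\kappa(H,G)\simeq\mathrm{Map}_\kappa(H,TM).$$
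It is natural in $H\in\mathcal G$. It sends $H\to M$ to the corresponding structure map $H\to TM$, so it is a section of $p_*$.

Taking $H=\mathcal V$ gives an internal left adjoint $y(b):\mathcal V\to TM$ for each $b\in M^\kappa$. These maps cover $TM$. Indeed, the $G$ cover $TM$, each $G$ is covered by maps $\mathcal V\to G$ in $\mathcal G$, and each composite $\mathcal V\to G\to TM$ has the form $y(b)$.

For $v\in\mathcal V^\kappa$, restriction along $a_0$ and $b_0$ gives a square
$$\begin{array}{ccc}
\mathrm{Map}_\kappa(W_v,M)&\xrightarrow{\ y\ }&\mathrm{Map}_\kappa(W_v,TM)\\
\downarrow&&\downarrow\\
\mathrm{Map}_\kappa(\mathcal V,M)^2&\xrightarrow{\ y\ }&\mathrm{Map}_\kappa(\mathcal V,TM)^2 .
\end{array}$$
It is the filtered colimit of the corresponding squares for the inclusions $\mathrm{Map}_{\mathcal G}(-,G)\subset\mathrm{Map}_\kappa(-,G)$. Those are cartesian by Lemma 3(a), so this one is too. On vertical fibres we obtain equivalences
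$$\mathrm{Map}_M(v\otimes a,b)\simeq\mathrm{Map}_{TM}(v\otimes y(a),y(b))\qquad(a,b\in M^\kappa).$$
Their inverses are induced by $p$, since $y$ is a section of $p_*$. The objects $v\otimes y(a)$ generate $TM$ under colimits, so each $y(b)$ is local.

**Step 2: $p$ is a localization.**

By Step 1, for $b\in M^\kappa$ we have $p^Rb\simeq y(b)$, and the counit $pp^Rb\to b$ is an equivalence. Since $p$ lies in $\mathrm{Mod}_\kappa$, the functor $p^R$ preserves κ-filtered colimits. So the counit is an equivalence on all of $M$.

**Step 3: every internal left adjoint $h:X\to TM$ is local.**

For $g\in[X,TM]$, the adjunction $h\dashv h^R$ identifies the two maps
$$\mathrm{Map}(g,h)\to\mathrm{Map}(pg,ph)\qquad\text{and}\qquad\mathrm{Map}(gh^R,\mathrm{id})\to\mathrm{Map}(pgh^R,p).$$
For $h=y(b)$, the first map is an equivalence by Step 1. The functors $g\,y(b)^R$ generate $[TM,TM]$ by Lemma 3(b), so $\mathrm{id}_{TM}$ is local. The second map is therefore an equivalence for every $h$, and so is the first.

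**Proof of (a).** By Step 2 and Lemma 5, $p_*:[M,TM]\to[M,M]$ has a fully faithful right adjoint. Its value at $\mathrm{id}_M$ is a local map $s$ with an equivalence $u:\mathrm{id}_M\to ps$.

Since $\mathrm{id}_{TM}$ is local, there is a transformation $e:sp\to\mathrm{id}_{TM}$ with $pe=(up)^{-1}$. This is one triangle identity. The other, $(es)(su)=\mathrm{id}_s$, can be checked after applying $p$, because $s$ is local. It then reads $(ups)^{-1}(psu)=\mathrm{id}$. This holds because $(ups)u=(psu)u$ and $u$ is invertible. Put $s_M=s$.

**Proof of (b).** By Step 3, composition with $p$ is fully faithful on internal left adjoints $D\to TM$. So the map in (b) is an inclusion of components. It is onto, since any $f:D\to M$ in $\mathrm{Mod}_\kappa$ lifts to the internal left adjoint $T(f)s_D$. ∎

## 5. Proof of the theorem

**First application of Lemma 1.** Let $M$ be any dualizable module. Choose a regular cardinal $\lambda\ge\kappa$ with $M\in\mathrm{Mod}_\lambda$. Since $\mathcal V\in\mathrm{CAlg}(\mathrm{Pr}^L_\lambda)$, Proposition 6(a) applies with λ in place of κ. It embeds $M$ linearly as a full coreflective subcategory of an atomically generated module $N$, and the coreflector preserves colimits.

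The definition of $\mathrm{At}$ involves no cardinal, so $N\in\mathrm{Mod}_\kappa$ by (4.1). A full coreflective subcategory is closed under retracts, so Lemma 1 applies to $M\subset N$. Thus $M$ is κ-presentable and $M^\kappa=M\cap N^\kappa$. The latter is closed under tensoring with $\mathcal V^\kappa$, so $M\in\mathrm{Mod}_\kappa$. Since internal left adjoints preserve κ-compact objects, this proves (1).

**Second application of Lemma 1.** By (1), $\mathrm{Dbl}$ is a subcategory of the κ-presentable category $\mathrm{Mod}_\kappa$. It is closed under retracts by Lemma 2 and cocomplete by Lemma 4. By Proposition 6(b), the natural map $p$ exhibits $T$ as right adjoint to the inclusion. By construction, $T$ preserves κ-filtered colimits. Lemma 1 now gives (2) and (3). ∎

## References

[AB] F. Abellán and T. Blom, *Lax-idempotent monads in homotopy theory*, arXiv:2610.41904.

[E] A. I. Efimov, *K-theory and localizing invariants of large categories*, arXiv:2405.12169.

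[HA] J. Lurie, *Higher Algebra*, 2017.

[HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, 2009.

[K] J. Lurie, *Kerodon*, kerodon.net.

[P] L. Positselski, *Notes on limits of accessible categories*, arXiv:2310.16773.

[R] M. Ramzi, *Dualizable presentable ∞-categories*, arXiv:2410.21537.

[RZ] D. Reutter and M. Zetto, *Enriched ∞-categories as marked module categories*, arXiv:2501.07697.

[SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
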